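\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title[Components of the Hilbert scheme of curves]{Components of the Hilbert scheme of curves using double covers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C05; Secondary 14H10}
\keywords{Hilbert scheme of curves, double covering, Gaussian map}

\begin{document}

\begin{abstract}
Choi, Iliev and Kim proved that, in an explicit numerical range, quadric sections of cones over curves and their projections fill up generically smooth components of the Hilbert scheme. We give a short proof of their theorem that quotes no results about Gaussian maps or about Hilbert schemes of cones. By Serre duality the problem is to count the solutions of two linear equations on the base of the double cover. We count them in one degree on a tetragonal curve, and then show that adding a pole lowers their dimension by two. The argument also gives infinitely many non-distinguished regular components in each $\PP^r$ with $r\ge 10$.
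\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Denote by $\mathcal I_{d,g,r}$ the part of the Hilbert scheme of $\PP^r$ formed by the components whose general member is a smooth, irreducible and non-degenerate curve of degree $d$ and genus $g$. The normal bundle of such a curve has Euler characteristic
\[
\lambda_{d,g,r}:=(r+1)d-(r-3)(g-1),
\]
and a generically reduced component of this dimension is said to be \emph{regular}. When the Brill--Noether number $\rho(d,g,r):=g-(r+1)(g-d+r)$ is non-negative, exactly one component dominates $\mathcal M_g$. This is the \emph{distinguished} component.

Severi's assertion that there are no further components for $d\ge g+r$ was confirmed by Ein for $r=3,4$ \cite{Ein86,Ein87}. It fails for larger $r$, as is shown by families of covers of $\PP^1$, see for instance \cite{Kee94}. Choi, Iliev and Kim \cite{CIK17} found extra components that parametrize double covers of irrational curves. In \cite{CIK21} they proved the following theorem about them.

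\begin{theoremA}
Let $g,\gamma$ be integers with $g\ge 4\gamma-2\ge 38$, and put $d:=2g-4\gamma+2$ and $R:=g-3\gamma+2$. For every integer $r$ with
\[
\max\Big\{\gamma,\frac{2(g-1)}{\gamma}\Big\}\le r\le R
\]
there is a generically reduced component $\mathcal D_{d,g,r}$ of $\mathcal I_{d,g,r}$ of dimension
\[
\lambda_{d,g,r}+r\gamma-2g+2 .
\]
Its general member $X_r\subset\PP^r$ has the following description.
\begin{enumerate}
\item[(i)] The curve $X_R$ is cut by a general quadric on a cone over a smooth curve $Y\subset\PP^{R-1}$ of genus $\gamma$ and degree $g-2\gamma+1$. Its hyperplane sections form the complete series $|R_\varphi|$, where $R_\varphi$ is the ramification divisor of the double cover $\varphi:X_R\to Y$ defined by the ruling.
\item[(ii)] For $r<R$, the curve $X_r$ is a general projection of such an $X_R$. Thus it is embedded by a general $g^r_d$ contained in $|R_\varphi|$.
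\end{enumerate}
\end{theoremA}

The proof in \cite{CIK21} uses ruled surfaces, an exact sequence for the normal bundle of a curve on a cone, and the Hilbert scheme of cones studied in \cite{CLM96}. Its key point is the surjectivity of a Gaussian map, \cite[Proposition 7]{CIK21}. That is deduced from results of Green and Ciliberto on multiplication maps, the corank formula of Ciliberto and Miranda, a surjectivity theorem of Lopez \cite{Lop96} (quoted through \cite{CLM96}), and two maximal rank results of Ballico. The extensions to covers of higher degree in \cite{FS21} and \cite{CIK25} build on the same approach.

Our proof needs none of these ingredients, and it treats all $r$ at once. Serre duality identifies $H^1(N_{X_r/\PP^r})^\vee$ with the space of $r$-tuples $(\eta_i)$ of holomorphic forms on $Y$ such that
\[
\sum s_i\eta_i=0,\qquad \sum \eta_i\,ds_i=0,
\]
where $s_1,\dots,s_r$ are sections of a line bundle $L$. We find the dimension of this space by induction on $\deg L$. Perturb the $s_i$ by multiples of a section with a simple pole. Then the second equation acquires a double pole, which imposes two new conditions on $(\eta_i)$. This remark (Lemma \ref{step}) replaces the maximal rank results and leads exactly to the bound $r\gamma\ge 2g-2$. Beyond textbook facts we quote only the normal generation theorem of Green and Lazarsfeld, which is also used in \cite{CIK21}. It serves only to produce the quadric in (i).

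The argument has a by-product. For the existence of the component, $r\ge\gamma$ can be weakened to $r\ge10$. Hence each $\PP^r$ with $r\ge 10$ carries infinitely many regular components that are not distinguished, see Corollary \ref{cor}.

Several of the ideas are known. The description of $H^1$ of the normal bundle by a Gaussian map goes back to \cite{AC81}, see also \cite{Wah90}. The statement that starts the induction, Lemma \ref{base}, is essentially the lowest degree case of Lopez's theorem, see \cite[(2.8)]{CLM96}. We prove it directly on Schreyer's model of a tetragonal curve \cite[\S 6]{Sch86}. This model was applied to Gaussian maps by Tendian and by Knutsen and Lopez, see \cite[\S 2.2]{KL07}, and to normal bundles in \cite{Fon25}. Lemma \ref{step} is a linear algebra counterpart of the method of attaching a line to a curve, used for example in \cite{ALY19}.

Section \ref{S2} reduces the computation of the tangent space to the two equations above. Section \ref{S3} counts their solutions, and section \ref{S4} deduces Theorem A.

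The ground field is $\CC$, and curves are smooth, irreducible and projective. A line bundle $L$ on a curve is nonspecial if $h^1(L)=0$, and its dual is $L^\vee$. Standard facts are taken from \cite{Har77} and \cite{ACGH}.

\section{Motivation and preliminary results}\label{S2}

The tangent space to the Hilbert scheme at a curve $X\subset \PP^r$ has dimension $\lambda_{d,g,r}+h^1(N_{X/\PP^r})$. So we need to compute $h^1(N_{X/\PP^r})$, or dually the sections of a twisted conormal bundle. These can be written down in coordinates.

Let $A,B$ be line bundles on a curve $C$. For any tuple $\bx=(x_1,\dots,x_n)\in H^0(A)^n$, linearly independent or not, put
\[
Z(\bx;B):=\Big\{(y_1,\dots,y_n)\in H^0(B)^n \;:\; \sum x_iy_i=0,\ \ \sum y_i\,dx_i=0\Big\}.
\]
Derivatives are taken in local trivializations. Once the first equation holds, the second sum is a well-defined section of $\omega_C\otimes A\otimes B$, and it equals $-\sum x_i\,dy_i$. We abbreviate $Z(\bx;\omega_C)$ to $Z(\bx)$.

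\begin{lemma}\label{conormal}
\begin{enumerate}
\item[(a)] If $\bx$ embeds $C$ in $\PP^{n-1}$ with normal bundle $N$, then $Z(\bx;B)=H^0(N^\vee\otimes A\otimes B)$.
\item[(b)] If $\bx$ and $\by$ are bases of $H^0(A)$ and $H^0(B)$, then $Z(\bx;B)\cong Z(\by;A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $M:=\Omega_{\PP^{n-1}}(1)|_C$, the Euler and conormal sequences read
\begin{equation}\label{euler}
0\to M\to\OO_C^{\,n}\to A\to0,\qquad 0\to N^\vee\otimes A\to M\to\omega_C\otimes A\to0 .
\end{equation}
The two surjections send $(y_i)$ to $\sum x_iy_i$ and to $\sum y_i\,dx_i$. Tensor with $B$ and take sections.

(b) Both sides are the space of constant matrices $(c_{ij})$ with $\sum c_{ij}x_iy_j=0$ and $\sum c_{ij}y_j\,dx_i=-\sum c_{ij}x_i\,dy_j=0$.
\end{proof}

Now let $Y$ be a curve of genus $\gamma$, let $L$ be a nonspecial line bundle of degree $e>0$ on it, and let $\beta\in H^0(L^2)$ have simple zeros. Write $t$ for the tautological section on the total space of $L$. The equation $t^2=\beta$ defines a double cover $\varphi:X\to Y$, and $t\in H^0(\varphi^*L)$ cuts out its ramification divisor $R_\varphi$. Thus $\omega_X=\varphi^*(\omega_Y\otimes L)$, and $X$ has genus $e+2\gamma-1$. For every line bundle $B$ on $Y$ we have
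\begin{equation}\label{split}
H^0(X,\varphi^*B)=H^0(Y,B)\oplus t\,H^0(Y,B\otimes L^\vee).
\end{equation}
In particular $H^0(\varphi^*L)=H^0(L)\oplus\CC t$ and, since $L$ is nonspecial, $H^0(\varphi^*\omega_Y)=H^0(\omega_Y)$.

\begin{lemma}\label{cover}
Let $s_0\in H^0(L)$ and $\bs=(s_1,\dots,s_r)\in H^0(L)^r$. If $\bx=(t+s_0,s_1,\dots,s_r)$ embeds $X$ in $\PP^r$, then $H^1(N_{X/\PP^r})^\vee\cong Z(\bs)$.
\end{lemma}

\begin{proof}
Serre duality and Lemma \ref{conormal}(a) give $H^1(N_{X/\PP^r})^\vee=Z(\bx;\varphi^*\omega_Y)$. An element of this space is a tuple $(\eta_0,\dots,\eta_r)$ of forms on $Y$. Its first equation is $t\eta_0+\sum_{i=0}^r s_i\eta_i=0$, so $\eta_0=0$ by \eqref{split}. The two equations for $(\eta_1,\dots,\eta_r)$ are then the pull-backs of those defining $Z(\bs)$.
\end{proof}

\section{The kernel of the Gaussian map}\label{S3}

We keep $Y$ and $L$ as above. For $\bs\in H^0(L)^r$, the space $Z(\bs)$ is the kernel of the Gaussian map $(\eta_i)\mapsto\sum\eta_i\,ds_i$, which is defined on the relations $\sum s_i\eta_i=0$. The two equations take values in $H^0(\omega_Y\otimes L)$ and $H^0(\omega_Y^2\otimes L)$, of dimensions $e+\gamma-1$ and $e+3\gamma-3$. Therefore
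\begin{equation}\label{lower}
\dim Z(\bs)\ \ge\ \delta(e):=r\gamma-2e-4\gamma+4 .
\end{equation}
We show that equality holds generically, by induction on $e$. The next lemma is the inductive step.

\begin{lemma}\label{step}
Let $\gamma\ge2$, let $L$ be nonspecial, and let $\bs\in H^0(L)^r$ satisfy $\dim Z(\bs)\ge2$. Then there are $p\in Y$ and $\bs'\in H^0(L(p))^r$ with $\dim Z(\bs')\le\dim Z(\bs)-2$.
\end{lemma}

\begin{proof}
For $\eta\in H^0(\omega_Y)^r$ and $v\in\CC^r$ write $\eta(v):=\sum v_i\eta_i$. We first find $\xi,\zeta\in Z(\bs)$ and $v$ such that the forms $\xi(v)$ and $\zeta(v)$ are independent.

If there is a nontrivial linear relation $\sum c_is_i=0$, this is clear, because $(c_i\theta)\in Z(\bs)$ for all $\theta\in H^0(\omega_Y)$. Otherwise take any independent $\xi,\zeta\in Z(\bs)$. Since $\sum s_i\xi_i=0$, the $\xi_i$ are not all constant multiples of one form. So in a suitable basis of $H^0(\omega_Y)$, the coordinates $\ell_j$ of $\xi(v)$ and $m_j$ of $\zeta(v)$ are linear forms in $v$ with $\ell_1,\ell_2$ independent. If no $v$ works, then $\ell_1m_j=\ell_jm_1$ for all $j$. The case $j=2$ gives $m_1=c\ell_1$ with $c\in\CC$, and then $\zeta=c\xi$, a contradiction.

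Choose a point $p$ at which the Wronskian of $\xi(v)$ and $\zeta(v)$ does not vanish, and put
\[
W:=\{\eta\in H^0(\omega_Y)^r:\ \eta(v)\in H^0(\omega_Y(-2p))\}.
\]
Then $Z(\bs)\cap W$ has codimension two in $Z(\bs)$.

We regard sections of $L(p)$ as rational sections of $L$. As $L$ is nonspecial, some $\sigma\in H^0(L(p))$ has a simple pole at $p$. Let $\bs_\varepsilon:=(s_i+\varepsilon v_i\sigma)_i$ for $\varepsilon\in\CC$. The equations of $Z(\bs_\varepsilon)$ can be tested on any nonempty open set, so we may write them in a trivialization of $L$ near $p$. The second one is
\[
\sum\eta_i\,ds_i+\varepsilon\,\eta(v)\,d\sigma=0 .
\]
The first term is regular at $p$, while $d\sigma$ has a double pole. Hence $Z(\bs_\varepsilon)\subset W$ for $\varepsilon\ne0$. On the fixed space $W$ the equations are linear in $\eta$ and polynomial in $\varepsilon$, so their rank for general $\varepsilon$ is at least their rank for $\varepsilon=0$. For general $\varepsilon$ we get
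\[
\dim Z(\bs_\varepsilon)=\dim\big(Z(\bs_\varepsilon)\cap W\big)\le\dim\big(Z(\bs)\cap W\big)=\dim Z(\bs)-2.\qedhere
\]
\end{proof}

The induction starts in degree $\gamma+9$, where a nonspecial line bundle has $h^0=10$.

\begin{lemma}\label{base}
For each $\gamma\ge10$ there are a curve $Y$ of genus $\gamma$ and a nonspecial line bundle $L$ of degree $\gamma+9$ on it such that $\dim Z(\bs)=4\gamma-14$ for a basis $\bs$ of $H^0(L)$.
\end{lemma}

\begin{proof}
It suffices to find a canonical curve $Y\subset\PP^{\gamma-1}$ whose normal bundle $N$ has a filtration with line bundle quotients of degree at most $2\gamma+8$. Indeed, let $L$ be general of degree $\gamma+9$, hence nonspecial. The quotients of $N\otimes L^\vee$ are general line bundles of degree at most $\gamma-1$, so they have no sections. Thus $h^1(N^\vee\otimes\omega_Y\otimes L)=h^0(N\otimes L^\vee)=0$. Now Lemma \ref{conormal} and \eqref{euler} give
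\[
\dim Z(\bs)=h^0(N^\vee\otimes\omega_Y\otimes L)=\gamma\chi(L)-\chi(\omega_Y\otimes L)-\chi(\omega_Y^2\otimes L)=4\gamma-14 .
\]

\emph{The curve.} Choose integers $a_1\le a_2\le a_3\le a_1+1$ with sum $\gamma-3$, and $b_1\le b_2\le b_1+1$ with sum $\gamma-5$. Let $S=\PP\big(\bigoplus\OO_{\PP^1}(a_i)\big)\subset\PP^{\gamma-1}$ be the rational normal scroll, with hyperplane class $H$, ruling $F$ and fibre coordinates $u_i\in H^0(H-a_iF)$. We have $H^3=\gamma-3$, $H^2F=1$ and $K_S=-3H+(\gamma-5)F$. The classes $2H-b_1F$ and $2H-b_2F$ are very ample, because
\[
2a_1\ge \tfrac23(\gamma-5)>\tfrac12(\gamma-4)\ge b_2 .
\]
General members of them meet in a smooth irreducible curve $Y$, which misses the curve $u_2=u_3=0$. Adjunction gives $\omega_Y=\OO_Y(H)$. Moreover $H\cdot Y=2\gamma-2$ and $F\cdot Y=4$. A general plane of the ruling meets $Y$ in a complete intersection of two conics, and this spans the plane. So $Y$ spans $\PP^{\gamma-1}$ and is a canonical curve of genus $\gamma$.

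\emph{The filtration.} The bundle $N$ is an extension of $N_{S/\PP^{\gamma-1}}|_Y$ by $\bigoplus\OO_Y(2H-b_iF)$. The fibre of $N^\vee_{S/\PP^{\gamma-1}}(H)$ at $x\in S$ consists of the linear forms whose divisor on $S$ is singular at $x$. These divisors are the sums $F_x+D$, where $F_x$ is the plane of the ruling through $x$ and $D\in|H-F|$ passes through $x$. As $x$ varies, the equations of $F_x$ form the line bundle $\OO_S(-F)$. Hence $N^\vee_{S/\PP^{\gamma-1}}(H+F)$ is the kernel of the evaluation map of $\OO_S(H-F)$. On $Y$ this map is a composite of two surjections:
\[
H^0(S,H-F)\otimes\OO_Y\longrightarrow\bigoplus_{i=1}^3\OO_Y\big((a_i-1)F\big)\xrightarrow{(u_1,u_2,u_3)}\OO_Y(H-F).
\]
The first is pulled back from $\PP^1$ and has kernel $\OO_Y(-F)^{\oplus(\gamma-6)}$. Since $u_2$ and $u_3$ have no common zero on $Y$, the kernel of the second maps onto $\OO_Y((a_1-1)F)$, with kernel $\OO_Y((a_2+a_3-1)F-H)$. So $N$ has a filtration whose quotients are line bundles of classes
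\[
H+2F,\qquad H-(a_1-2)F,\qquad 2H-bF\quad\text{with } b\in\{b_1,\,b_2,\,a_2+a_3-2\}.
\]
The first two have degree at most $2\gamma+6$. Each of the three values of $b$ is at least $(\gamma-6)/2$, so the remaining classes have degree $4\gamma-4-4b\le2\gamma+8$.
\end{proof}

\begin{prop}\label{gauss}
Let $\gamma\ge10$, $r\ge10$ and $e\ge\gamma+9$, and suppose that $\delta(e)\ge0$. Then $\dim Z(\bs)=\delta(e)$ for a general curve $Y$ of genus $\gamma$, a general line bundle $L$ of degree $e$ and a general $\bs\in H^0(L)^r$.
\end{prop}

\begin{proof}
The triples $(Y,L,\bs)$ with $L$ nonspecial form an irreducible family, since $\mathcal M_\gamma$ is irreducible and $h^0(L)$ is constant. The space $Z(\bs)$ is cut out by linear equations in a vector bundle over this family, so its dimension is upper semicontinuous. By \eqref{lower} it is enough to find one triple with $\dim Z(\bs)\le\delta(e)$.

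For $e=\gamma+9$, append $r-10$ zeros to the basis in Lemma \ref{base}. This gives $\dim Z(\bs)=4\gamma-14+(r-10)\gamma=\delta(e)$. For larger $e$, induction provides a triple of degree $e-1$ with $\dim Z(\bs)=\delta(e-1)=\delta(e)+2\ge2$. Apply Lemma \ref{step} to it, noting that $L(p)$ is again nonspecial.
\end{proof}

\section{Proof of Theorem A}\label{S4}

We first construct the component, under weaker hypotheses than those of Theorem A. As before, $d=2g-4\gamma+2$ and $R=g-3\gamma+2$.

\begin{prop}\label{component}
Let $\gamma\ge10$ and $\max\{10,\,2(g-1)/\gamma\}\le r\le R$. Then $\mathcal I_{d,g,r}$ has a generically smooth component $\mathcal D_{d,g,r}$ of dimension $\lambda_{d,g,r}+r\gamma-2g+2$. Its general member is a general double cover $\varphi:X\to Y$ of a general curve of genus $\gamma$, embedded by a general $g^r_d$ in the very ample series $|R_\varphi|$ of dimension $R$.
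\end{prop}

\begin{proof}
Put $e:=g-2\gamma+1$. Then $e=R+\gamma-1\ge\gamma+9$ and $\delta(e)=r\gamma-2g+2\ge0$. Take $(Y,L,\beta)$ general as in section \ref{S2}, so that $X$ has genus $g$ and $\deg\varphi^*L=d$. A general line bundle of degree at least $\gamma+3$ is nonspecial and very ample (see the proof of \cite[IV.6.1]{Har77}), so $L$ embeds $Y$ in $\PP^{R-1}$. The sections in $\CC t\oplus H^0(L)$ identify the total space of $L$ with the cone over $Y$ in $\PP^R$, minus its vertex. By \eqref{split}, the series $|R_\varphi|=|\varphi^*L|$ is therefore very ample of dimension $R$. Since $3\le r\le R$, a general $\bx\in H^0(\varphi^*L)^{r+1}$ embeds $X$ as a non-degenerate curve in $\PP^r$. The data $(Y,L,\beta,\bx)$ form an irreducible family. Let $\mathcal D_{d,g,r}$ be the closure of its image in the Hilbert scheme.

There are $3\gamma-3$ parameters for $Y$, $\gamma$ for $L$, $2e-\gamma$ for the branch divisor in $|L^2|$, and $(r+1)(R+1)-1$ for $\bx$ up to a scalar. An embedded curve together with its covering involution determines these data up to isomorphism, and a curve of genus $g$ has only finitely many automorphisms. Hence
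\[
\dim\mathcal D_{d,g,r}=2g-\gamma-2+(r+1)(R+1)=\lambda_{d,g,r}+\delta(e),
\]
where we used $\lambda_{d,g,r}=(r+1)(R+1-\gamma)+4(g-1)$.

After a linear change of coordinates in $\PP^r$, a general $\bx$ becomes $(t+s_0,s_1,\dots,s_r)$ with $s_0,\dots,s_r\in H^0(L)$ general. Lemma \ref{cover} and Proposition \ref{gauss} give $h^1(N_{X/\PP^r})=\delta(e)$, so
\[
h^0(N_{X/\PP^r})=\lambda_{d,g,r}+\delta(e)=\dim\mathcal D_{d,g,r}.
\]
Thus the Hilbert scheme is smooth at $[X]$, and $\mathcal D_{d,g,r}$ is its component through that point.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
Since $r\ge\gamma\ge10$, Proposition \ref{component} gives everything except the assertion about the quadric in (i). For this we use \cite[Theorem 1]{GL86}: a very ample line bundle $L$ on a curve $Y$ of genus $\gamma$ is normally generated if
\[
\deg L\ge2\gamma+1-2h^1(L)-\operatorname{Cliff}(Y).
\]
A general curve of genus $\gamma\ge10$ has Clifford index at least $2$, and $g\ge4\gamma-2$ means that $e\ge2\gamma-1$. So $\operatorname{Sym}^2H^0(L)\to H^0(L^2)$ is onto.

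For $r=R$ the tuple $\bs=(s_1,\dots,s_R)$ is a basis of $H^0(L)$. Hence $s_0=\ell(\bs)$ and $\beta=q(\bs)$ for a linear form $\ell$ and a quadratic form $q$. The curve $X_R$ is cut on the cone over $Y$ with vertex $(1:0:\dots:0)$ by the quadric
\[
\big(x_0-\ell(x_1,\dots,x_R)\big)^2=q(x_1,\dots,x_R),
\]
and $\varphi$ is the projection from the vertex. Every quadric missing the vertex has this form, and the linear map $(\ell,q)\mapsto(s_0,\beta)$ is surjective. So a general $X_R$ is cut by a general quadric.
\end{proof}

For $r\ge\gamma$ the following consequence is \cite[Corollary 9]{CIK21}.

\begin{coro}\label{cor}
Let $r\ge10$ and $\gamma\ge10$, with $r\gamma$ even, and put $g:=r\gamma/2+1$. Then $d>g+r$, and $\mathcal D_{d,g,r}$ is a regular component of $\mathcal I_{d,g,r}$ other than the distinguished one.
\end{coro}

\begin{proof}
We have $d-g-r=(r-8)\gamma/2+3-r\ge4r-37>0$. Hence $\rho(d,g,r)>0$ and $R=d-g+\gamma>r$. Proposition \ref{component} applies and shows that $\mathcal D_{d,g,r}$ is regular. Its general member has an involution, so it does not dominate $\mathcal M_g$.
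\end{proof}

\end{document}
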